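\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\CCC}{\mathcal C}
\newcommand{\LLL}{\mathcal L}
\newcommand{\PPP}{\mathcal P}
\newcommand{\VVV}{\mathcal V}
\newcommand{\XXX}{\mathcal X}
\newcommand{\OG}{\mathrm O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

\title[Automorphisms of the elliptic modular surface of level $4$]
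{Automorphisms of the elliptic modular surface of level $4$
in mixed characteristic: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada determined, with the aid of a computer, which automorphisms of the
elliptic modular surface of level $4$ extend to its natural model over a
discrete valuation ring with residue characteristic $3$.
We give a short proof of his result that needs neither machine computation
nor generators of the automorphism groups of the two fibers.
The argument also applies to every other odd residue characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In a smooth proper family of $K3$ surfaces over a discrete valuation ring,
an automorphism of the generic fiber need not extend to the family
(see~\cite{Matsumoto}).
Shimada~\cite{Shimada} found generators for the group of those that do extend,
when the family is the elliptic modular surface of level $4$ and the residue
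characteristic is $3$.
His proof depends on machine computations in lattices of rank $20$, $22$ and $26$.
The purpose of this paper is to prove the same result by hand.

\subsection{The surface and its chambers}

For $p=0$ or an odd prime $p$, we write $\sigma\colon X_p\to\P^1$ for the minimal
elliptic surface
\begin{equation}\label{eq:W}
Y^2=X(X-1)(X-\lambda),\qquad \lambda=(\sigma+\sigma^{-1})^2/4,
\end{equation}
over an algebraically closed field $k_p$ of characteristic $p$.
Its N\'eron--Severi lattice is $S_p$, and its positive cone is
$\PPP_p\subset S_p\otimes\R$.
Neither $S_p$ nor $\Aut(X_p)$ depends on $k_p$, so $X_0$ may be treated as a
complex surface.

\begin{theorem}[Shioda~\cite{Shioda72,Shioda75}]\label{thm:Shioda}
The surface $X_p$ is a $K3$ surface.
The singular fibers of $\sigma$ are six fibers of type $\mathrm I_4$ over
$\Cr:=\{0,\infty,\pm1,\pm i\}$, and the torsion sections form a group $(\Z/4\Z)^2$.
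The rank of $S_p$ is $22$ if $p\equiv3\bmod4$, and $20$ otherwise.
The transcendental lattice $T$ of $X_0$ has Gram matrix $\diag(4,4)$.
\end{theorem}

By the Shioda--Tate formula, $X_0$ has exactly $16$ sections.
Together with the $24$ components of singular fibers, they form a set $\LLL_{40}$
of smooth rational curves whose classes generate $S_0$.
Let $f$ be the class of a fiber, put
\[
h_0:=\frac12\sum_{\ell\in\LLL_{40}}\ell,
\]
and let $\Aut(X_0,h_0)$ be the stabilizer of $h_0$ in $\Aut(X_0)$.

Isometries act from the right.
The \emph{norm} of a vector $v$ is $v^2:=\intf{v,v}$, and a \emph{root} is a lattice
vector of norm $-2$.
If the hyperplanes $(v)^\perp$, for $v$ in a set $\mathcal U$, are locally finite in a
positive cone, the closed regions into which they cut it are called
\emph{$\mathcal U$-chambers}, and their faces of codimension one are called \emph{walls}.
We use the set
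\[
\VVV:=\{\text{roots of }S_0\}\cup\{\,v\in S_0^\vee\mid -2<v^2<0\,\}.
\]
A wall of a $\VVV$-chamber $D\subset\PPP_0$ is orthogonal to a unique primitive vector
of $S_0^\vee$ that is non-negative on $D$.
We call it the \emph{defining vector}, and its norm the \emph{norm of the wall}.
We will see that $h_0$ is ample and lies in the interior of a $\VVV$-chamber $D_0$.

\begin{definition}\label{def:type}
An automorphism of $X_0$ is \emph{of type} $80$, $112$, $296$ or $688$ if it maps $D_0$
to the adjacent $\VVV$-chamber across a wall of norm $-5/4$, $-1$, $-1/2$ or $-1/4$,
respectively.
\end{definition}

By Lemma~\ref{lem:L26}, $D_0$ is the chamber used by Keum--Kondo~\cite{KK} and by Shimada.
The automorphism denoted by $g(b_d)$ in~\cite[Section~4.2]{Shimada} is a double-plane
involution chosen to be of type $d$.
This defining property is all that we use about it.

\subsection{Main results}

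Let $R\ni i$ be a discrete valuation ring of characteristic $0$ with residue
characteristic $3$.
Let $\XXX$ be a smooth proper $R$-scheme with a morphism to $\P^1_R$ whose geometric
generic and special fibers over $R$ are $\sigma\colon X_0\to\P^1$ and
$\sigma\colon X_3\to\P^1$.
The model of~\cite[Section~2.5]{Shimada} is of this kind.
Specialization of divisors preserves intersection numbers, and we use it to view $S_0$
as a sublattice of $S_3$.

The groups $\Aut(X_3)$ and $\Aut(X_0)$ act faithfully on $S_3$ and $S_0$
(see~\cite{Ogus} and Lemma~\ref{lem:Torelli}), and we identify them with their images.
Let $\OG^+(S_3,S_0)$ be the group of isometries of $S_3$ that preserve $\PPP_3$ and $S_0$,
and let $\tilde\rho$ denote restriction to $S_0$.
The next two statements contain Theorems~1.7 and~1.8 of~\cite{Shimada}.

\begin{theorem}\label{thm:main}
Restriction to $S_0$ gives an injective homomorphism
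\[
\tilde\rho|_{\Aut}\colon \OG^+(S_3,S_0)\cap\Aut(X_3)\hookrightarrow\Aut(X_0).
\]
Let $g_d$ be any automorphism of type $d$, for instance $g_d=g(b_d)$.
Then $\Aut(X_0,h_0)$, $g_{112}$ and $g_{688}$ generate the image, and neither $g_{80}$
nor $g_{296}$ lies in it.
\end{theorem}

Let $\Aut(\overline{\XXX/R})$ be the colimit of the groups $\Aut(\XXX\otimes R'/R')$ over
finite extensions $R'$ of $R$.
Restriction to the generic fiber is an injection
$\res_0\colon\Aut(\overline{\XXX/R})\to\Aut(X_0)$.

\begin{theorem}\label{thm:mainR}
The homomorphisms $\res_0$ and $\tilde\rho|_{\Aut}$ have the same image.
\end{theorem}

\subsection{Relation to earlier work}

The proof in~\cite{Shimada} starts from the calculations of $\Aut(X_0)$ in~\cite{KK} and
of $\Aut(X_3)$ in~\cite{KS}.
It uses an explicit matrix for $S_0\hookrightarrow S_3$, the list of the $5944$ walls of
a chamber for $X_3$, a search through four cosets of $\mathrm{PGU}_4(\mathbb F_9)$, and
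enumerations of roots.
Two double planes are then resolved over $R$.

Two observations make all of this unnecessary.
First, whether a vector of $S_0^\vee$ of norm between $-2$ and $0$ is the projection of a
root of $S_3$ depends only on its norm (Lemma~\ref{lem:roots}).
So no Borcherds chamber is needed for $X_3$.
Second, the mean of the $\Aut(X_0,h_0)$-orbit of $f$ is $h_0/5$, while the walls of $D_0$
have $h_0$-degree at most $9$.
So every wall has degree at most $1$ on some conjugate of $f$, and the orbits of walls can
be found by translations (Proposition~\ref{prop:D0}).

Several ingredients are borrowed.
The method of Section~\ref{sec:Borcherds} is that of Borcherds~\cite{Borcherds}.
The embedding used there, the chamber $D_0$ and its walls are due to
Keum--Kondo~\cite{KK}, who also found the five conjugates of $f$, and the orbits of walls
are listed in~\cite{Shimada}; we reprove what we need.
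The Weyl vector~\eqref{eq:w} is the one given by the Conway--Sloane construction of the
Leech lattice from the root system $8A_3$~\cite[Chapters~24 and~26]{CS}.
The transfer of the period condition through the lattice $Q$, and the final induction on
chambers, follow~\cite[Section~5.1]{Shimada}; see~\cite{ShimadaRed} for such lattices $Q$
in general.
We apply the theorem of Matsusaka--Mumford as in~\cite[Theorem~2.1]{LM}.
In~\cite{Shimada} it is applied only to $\Aut(X_0,h_0)$.

\subsection{Plan of the paper}

Section~\ref{sec:lattices} describes the symmetries of $\LLL_{40}$ and the roots of $S_3$.
Section~\ref{sec:Borcherds} derives the orbits of walls of $D_0$ from a theorem of Conway.
The main results are proved in Section~\ref{sec:proof}, and
Section~\ref{sec:other} treats the other odd primes.

\section{The lattices $S_0$ and $S_3$}\label{sec:lattices}

\subsection{The configuration $\LLL_{40}$}

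The birational substitution $\tau=Y/(X-\lambda)$, $z=\sigma(2X-1-\tau^2)$
turns~\eqref{eq:W} into the classical Jacobi quartic form
\[
z^2=(\tau^2-\sigma^2)(\sigma^2\tau^2-1).
\]
The branch curve in $\P^1\times\P^1$ has bidegree $(4,4)$.
It consists of the four curves $\tau=\pm\sigma^{\pm1}$, and its singularities are the
twelve nodes $\{0,\infty\}^2\cup\{\pm1\}^2\cup\{\pm i\}^2$.
Hence $X_0$ is the double cover of the blow-up at these nodes, branched along the four
strict transforms.
For $c\in\Cr$, each of the lines $\sigma=c$ and $\tau=c$ passes through two nodes.
Its strict transform therefore misses the branch locus and splits into two disjoint curves.

Thus the $16$ sections are the $4$ ramification curves and the $12$ curves over the lines
$\tau=c$.
The $24$ fiber components are the $12$ curves over the nodes and the $12$ curves over the
lines $\sigma=c$.
We see that the sections are pairwise disjoint, and that every fiber component meets a section.

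Let $H\subset\Aut(X_0,h_0)$ be the finite group of all automorphisms that preserve $\LLL_{40}$.
It contains the translations by sections, as well as
\[
\beta\colon(\sigma,\tau,z)\mapsto(i\sigma,i\tau,iz),\qquad
\gamma\colon(\sigma,\tau,z)\mapsto(\tau,\sigma,iz).
\]
Note that $\beta$ fixes $f$ and multiplies the holomorphic form $d\sigma\wedge d\tau/z$ by $i$.

\begin{lemma}\label{lem:mean}
The group $H$ is transitive on $\LLL_{40}$.
We have $\intf{h_0,\ell}=2$ for $\ell\in\LLL_{40}$, $\intf{h_0,f}=8$, $h_0^2=40$, and
\begin{equation}\label{eq:mean}
\frac1{|H|}\sum_{g\in H}f^g=\frac{h_0}{5}.
\end{equation}
\end{lemma}

\begin{proof}
The translations are transitive on the sections, and hence on the components of each
singular fiber.
Since $\gamma$ maps two components of each singular fiber to sections, $H$ is transitive.
A section $\ell$ meets six fiber components and no other section, so
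$\intf{h_0,\ell}=(6-2)/2=2$.
By transitivity this holds for all $\ell\in\LLL_{40}$, and the mean of the $\ell^g$ is $h_0/20$.
The rest follows, because $f$ is a sum of four members of $\LLL_{40}$.
\end{proof}

\subsection{Discriminant forms}\label{subsec:disc}

For an even lattice $L$, the group $A(L):=L^\vee/L$ carries the form $q(x):=x^2\bmod 2\Z$.
Suppose that $|A(L)|$ is odd and that $L$ contains $S_0$ primitively, with orthogonal
complement $M$.
By Nikulin~\cite{Nikulin}, $L/(S_0\oplus M)$ is the graph of an isomorphism from $A(S_0)$
onto the $2$-part of $A(M)$ that changes the sign of $q$, and the odd part of $A(M)$ is
isometric to $A(L)$.
Both isomorphisms commute with the isometries of $L$ that preserve $S_0$.
Classes that correspond under the first one are said to be \emph{glued}.

Taking $L=H^2(X_0,\Z)$, we get $A(S_0)\cong\frac14T/T=(\Z/4\Z)^2$ with
$q(a,b)=-(a^2+b^2)/4$.
Put $J(a,b):=(-b,a)$.
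The form $q$ vanishes at $(0,0)$ and $(2,2)$.
The other classes form four $J$-orbits, and these are distinguished by $q$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\text{representative}&(2,1)&(2,0)&(1,1)&(1,0)\\ \hline
\text{value of }q&-5/4&-1&-1/2&-1/4\\
\text{size of the orbit}&4&2&4&4
\end{array}
\end{equation}
Since $\beta$ has eigenvalues $\pm i$ on $T$, it acts on $A(S_0)$ as $J^{\pm1}$.

\begin{lemma}\label{lem:Torelli}
The group $\Aut(X_0)$ acts faithfully on $S_0$.
It contains every isometry of $S_0$ that maps some ample class to an ample class and has
determinant $1$ on the free $\Z/4\Z$-module $A(S_0)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:table}, the isometries of $A(S_0)$ are the eight signed permutation matrices,
so they correspond bijectively to those of $T$.
Hence every isometry of $S_0$ extends uniquely to $H^2(X_0,\Z)$.
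If the determinant on $A(S_0)$ is $1$, the extension is a rotation on $T$, and preserves
the isotropic line $H^{2,0}\subset T\otimes\C$.
Both assertions now follow from the global Torelli theorem~\cite{PSS}.
\end{proof}

\subsection{The specialization}

\begin{lemma}\label{lem:ample}
The class $h_0$ is ample on $X_0$ and on $X_3$, and $S_0$ is primitive in $S_3$.
\end{lemma}

\begin{proof}
The four components of a singular fiber of $X_0$ specialize to four non-zero effective
divisors whose sum is a fiber of type $\mathrm I_4$.
So they specialize to the four components of that fiber.
A section specializes to $s+V$, where $s$ is a section and $V\ge0$ is supported in fibers.
The class $s+V$ is non-negative on all components of fibers, and
\[
0=(s+V)^2-s^2=\intf{s+V,V}+\intf{s,V}.
\]
Both terms must vanish.
Thus $V^2=0$, so $V$ is a sum of fibers, and $\intf{s,V}=0$ gives $V=0$.

On either surface, therefore, $2h_0$ is a sum of sections and of all components of singular
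fibers.
It has positive norm and is positive on these curves by Lemma~\ref{lem:mean}.
Every other irreducible curve meets one of them.
Hence $h_0$ is ample by the Nakai--Moishezon criterion.

Let $\Triv$ be the lattice generated by the zero section and the fiber components.
For $p=0,3$, the quotient $S_p/\Triv$ is the Mordell--Weil group~\cite{ShiodaMW}.
So $S_0/\Triv$, which has order $16$, is the whole torsion subgroup of $S_3/\Triv$, and
$S_3/S_0$ is torsion free.
\end{proof}

Let $Q$ be the orthogonal complement of $S_0$ in $S_3$.
It is negative-definite of rank $2$.
By Artin~\cite{Artin}, $A(S_3)\cong(\Z/3\Z)^{2n}$ with $n\ge1$, and hence
$A(Q)\cong(\Z/4\Z)^2\times(\Z/3\Z)^{2n}$.
This group has two generators, so $n=1$ and $Q^\vee=\frac1{12}Q$.
Dividing the form of $Q$ by $-12$, we get a positive-definite unimodular lattice of rank $2$.
Therefore
\begin{equation}\label{eq:Q}
Q\cong\diag(-12,-12),\qquad A(S_0)\cong\tfrac14Q/Q,\qquad A(S_3)\cong\tfrac13Q/Q.
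\end{equation}

For $L$ and $M$ as in Section~\ref{subsec:disc}, we write a root of $L$ as $r=v+u$ with
$v\in S_0^\vee$ and $u\in M^\vee$.
Let $\VVV(L)$ be the set of those projections $v$ of roots that have negative norm.

\begin{lemma}\label{lem:roots}
The set $\VVV(S_3)$ consists of the roots of $S_0$ and all vectors of $S_0^\vee$ of norm
$-5/4$ or $-1/2$.
\end{lemma}

\begin{proof}
Let $v+u$ be a root of $S_3$.
Then $u=(a/4,b/4)\in\frac14Q$ with $a,b\in\Z$, and
\[
v^2=-2+\tfrac34(a^2+b^2).
\]
If $v^2<0$, then either $u=0$ and $v$ is a root of $S_0$, or $v^2\in\{-5/4,-1/2\}$.
Conversely, the four vectors $u$ with $a^2+b^2=1$ lie in distinct classes.
By~\eqref{eq:table}, the classes glued to them are all four classes with $q=-5/4$.
So for every $v\in S_0^\vee$ of norm $-5/4$, one of these $u$ makes $v+u$ a root of $S_3$.
The four vectors with $a^2+b^2=2$ do the same for the norm $-1/2$.
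\end{proof}

\section{Borcherds' method for $X_0$}\label{sec:Borcherds}

\subsection{A Conway chamber}

Let $L_{26}$ be the even unimodular lattice of signature $(1,25)$.
The chambers defined by its roots are the \emph{Conway chambers}.
A root is \emph{simple} for such a chamber if it is positive on the interior and orthogonal
to a wall.
As for any reflection group, distinct simple roots have non-negative product, and every root
that is positive on the interior is a sum of simple roots.

\begin{theorem}[Conway~\cite{Conway}]
For each Conway chamber there is a vector $w\in L_{26}$ of norm $0$, its \emph{Weyl vector},
such that the simple roots are exactly the roots $r$ with $\intf{w,r}=1$.
\end{theorem}

Let $R_0$ be the negative-definite root lattice $2A_3$, with basis given by the two chains
of roots $\alpha_1,\alpha_2,\alpha_3$ and $\alpha_4,\alpha_5,\alpha_6$.
Recall that the shortest vectors in the four classes of $A(A_3)=\Z/4\Z$ have norms
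$0,-3/4,-1,-3/4$.

\begin{lemma}\label{lem:L26}
There is a primitive embedding $S_0\hookrightarrow L_{26}$ with orthogonal complement $R_0$.
For any such embedding, $\VVV(L_{26})=\VVV$.
\end{lemma}

\begin{proof}
The classes $(2,1)$ and $(1,2)$ form an orthogonal basis of $A(S_0)$, and both have
$q\equiv3/4$.
Gluing them to generators of the two groups $A(A_3)$ gives the embedding.
The inclusion $\VVV(L_{26})\subset\VVV$ holds because $R_0$ is negative-definite.
If $v\in S_0^\vee$ and $-2<v^2<0$, then the class of $A(R_0)$ glued to $v$ has $q\ne0$, so it
contains a vector $u$ with $-2<u^2<0$.
The norm of $v+u\in L_{26}$ is even, and hence equals $-2$.
\end{proof}

We fix such an embedding, and use the positive cone of $L_{26}$ that contains $\PPP_0$.

\begin{lemma}\label{lem:vertical}
If $v\in\VVV$ and $\intf{v,f}=0$, then $v$ is a root of $S_0$, and one of $\pm v$ is a sum of
components of singular fibers.
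\end{lemma}

\begin{proof}
Suppose that $-2<v^2<0$.
Modulo $\Q f$, the fiber components generate a lattice $6A_3$, and $v$ lies in its dual.
Hence $v^2\in\{-3/4,-1,-3/2,-7/4\}$, and~\eqref{eq:table} leaves only $v^2=-1$.
So $v$ lies in a single summand $A_3^\vee$, in the class of order $2$.
If $\Theta_0,\dots,\Theta_3$ are the components of that fiber in cyclic order, it follows that
$(\Theta_0+\Theta_2)/2+tf\in S_0^\vee$ for some $t\in\Q$.
Pairing with sections through $\Theta_0$ and $\Theta_1$, we find that both $t+1/2$ and $t$ are
integers, which is absurd.
Thus $v$ is a root of $S_0$.
By Riemann--Roch one of $\pm v$ is effective, and it is supported in fibers.
\end{proof}

We put
\begin{equation}\label{eq:w}
w:=\tfrac12\bigl(h_0-(3\alpha_1+4\alpha_2+3\alpha_3)-(3\alpha_4+4\alpha_5+3\alpha_6)\bigr).
\end{equation}
By Lemma~\ref{lem:mean}, we have $w^2=(40-20-20)/4=0$ and $\intf{w,f}=4$, and $w$ has product
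$1$ with each $\ell\in\LLL_{40}$ and each $\alpha_j$.

\begin{proposition}\label{prop:Weyl}
The vector $w$ is the Weyl vector of a Conway chamber $\CCC$ whose closure in
$L_{26}\otimes\R$ contains $f$.
\end{proposition}

\begin{proof}
We first show that $\intf{w,r}$ is a non-zero integer for every root $r=v+u$ orthogonal to $f$.
If $v^2<0$, this follows from Lemma~\ref{lem:vertical}.
Otherwise $v=mf$, and pairing with a section gives $m\in\Z$.
Then $u$ is a root of $R_0$, and $\intf{w,r}-4m\in\{\pm1,\pm2,\pm3\}$.

For $t>4$, put $x_t:=w+tf$, which has norm $8t$.
The projection of $f$ to the negative-definite space $x_t^\perp$ has norm $-2/t$.
By the Cauchy--Schwarz inequality, a root $r$ orthogonal to $x_t$ would satisfy
$\intf{r,f}^2\le4/t<1$.
It would then be orthogonal to both $f$ and $w$, which we have excluded.
So all $x_t$ lie in the interior of one Conway chamber $\CCC$, and $f=\lim x_t/t$ lies in its
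closure.

Let $r$ be one of the $24$ fiber components or one of the $\alpha_j$.
Since $\intf{x_t,r}=1$, it is a sum of simple roots of $\CCC$.
These are non-negative on $f$, hence orthogonal to $f$, and so each has a positive integral
product with $x_t$.
Thus there is only one summand, and $r$ is simple.
These $30$ roots span $f^\perp$, so the Weyl vector of $\CCC$ is $w+tf$ for some $t\in\Q$.
Its norm is $0$, and hence $t=0$.
\end{proof}

\subsection{The walls of $D_0$}

\begin{lemma}\label{lem:translate}
Let $v,v'\in S_0^\vee$ be non-negative on $\LLL_{40}$.
Suppose that $\intf{v,f}=\intf{v',f}=1$ and $-2<v^2=v'^2<0$.
Then $v'=v^g$ for some $g\in H$.
\end{lemma}

\begin{proof}
By~\eqref{eq:table}, after applying a power of $\beta$ to $v$ we have $v'-v\in S_0$.
This class has degree $0$ on the generic fiber.
Hence $v'-v=P-O+V$, where $P$ is a section, $O$ is the zero section, and $V$ is an integral
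combination of fiber components.

Label the components $\Theta_j$ $(j\in\Z/4\Z)$ of a singular fiber cyclically, so that $O$
meets $\Theta_0$.
The homomorphism $c(x):=\sum_j j\intf{x,\Theta_j}$ from $S_0^\vee$ to $\Z/4\Z$ vanishes on $O$
and on all fiber components, so $c(v')=c(v)+c(P)$.
Each $x\in\{v,v',P\}$ has product $1$ with $\Theta_{c(x)}$ and product $0$ with the other
three components.
The translation by $P$ moves $\Theta_j$ to $\Theta_{j+c(P)}$.
It therefore carries $v$ to a vector having the same products as $v'$ with the components of
every singular fiber.
Such a vector equals $v'+tf$ for some $t$, and comparing norms gives $t=0$.
\end{proof}

\begin{proposition}\label{prop:D0}
{\rm(1)} The set $D_0:=\CCC\cap\PPP_0$ is a $\VVV$-chamber with $h_0$ in its interior.

{\rm(2)} Any two walls of $D_0$ of the same norm are equivalent under $H$.
The norm of a wall is one of $-2,-5/4,-1,-1/2,-1/4$.

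{\rm(3)} The stabilizer of $D_0$ in $\Aut(X_0)$ is $H$, and $H=\Aut(X_0,h_0)$.
\end{proposition}

\begin{proof}
The $\alpha_j$ and the members of $\LLL_{40}$ are simple roots of $\CCC$, and the $\alpha_j$
vanish on $\PPP_0$.
Let $r=v+u$ be a simple root different from the $\alpha_j$, and put
$m_j:=\intf{r,\alpha_j}\ge0$.
The equation $\intf{w,r}=1$ reads
\begin{equation}\label{eq:degree}
\intf{h_0,v}=2+(3m_1+4m_2+3m_3)+(3m_4+4m_5+3m_6).
\end{equation}
This is positive, so $h_0$ is an interior point of $\CCC\cap\PPP_0$ in $\PPP_0$.
Together with Lemma~\ref{lem:L26}, this proves~(1).
Since $\VVV$ is stable under isometries, $\Aut(X_0,h_0)$ preserves $D_0$.

Every wall of $D_0$ is cut out by such a root $r=v+u$ with $v^2<0$, that is, with $u^2>-2$.
By the Cauchy--Schwarz inequality, $u$ has product less than $2$ with the roots
$\alpha_1+\alpha_2+\alpha_3$ and $\alpha_4+\alpha_5+\alpha_6$.
So $m_1+m_2+m_3\le1$ and $m_4+m_5+m_6\le1$.
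The case $m_2=m_5=1$ would give $u^2=-2$.
Hence $\intf{h_0,v}\le9$ by~\eqref{eq:degree}.

Since $f+\varepsilon h_0\in D_0$ for all $\varepsilon>0$, the integers $\intf{v^g,f}$ with
$g\in H$ are non-negative.
By~\eqref{eq:mean}, their mean is $\intf{h_0,v}/5<2$.

Suppose that $u=0$.
Then $\intf{h_0,v}=2$ and the mean is $2/5$, so some $v^g$ is orthogonal to $f$.
By Lemmas~\ref{lem:vertical} and~\ref{lem:mean}, this $v^g$ is a single fiber component.
Thus $v\in\LLL_{40}$.

Suppose that $u\ne0$.
Then $-2<v^2<0$, and no $v^g$ is orthogonal to $f$ by Lemma~\ref{lem:vertical}.
Hence $\intf{v^g,f}=1$ for some $g\in H$.
Moreover $\intf{v,\ell}=\intf{r,\ell}\ge0$ for all $\ell\in\LLL_{40}$, and the same then holds
for $v^g$.

In both cases $v$ has product $1$ with a vector of $S_0$, so it is primitive in $S_0^\vee$ and
is the defining vector of the wall.
Now (2) follows from Lemmas~\ref{lem:mean} and~\ref{lem:translate} and from~\eqref{eq:table}.

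Each $\ell\in\LLL_{40}$ does define a wall, because the point $h_0+\ell\in\PPP_0$ is orthogonal
to $\ell$ and positive on all simple roots other than $\ell$ and the $\alpha_j$.
So $\LLL_{40}$ is the set of defining vectors of norm $-2$, and the stabilizer of $D_0$ is
contained in $H\subset\Aut(X_0,h_0)$.
This proves~(3).
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:mainR}}\label{sec:proof}

We compare both images with the set
\[
G:=\{\,g\in\Aut(X_0)\mid h_0^g\text{ is ample on }X_3\,\}.
\]

\subsection{Restriction to $S_0$}\label{subsec:restrict}

Let $g\in\OG^+(S_3,S_0)\cap\Aut(X_3)$.
By Lemma~\ref{lem:ample}, $h_0^g$ is ample on $X_3$.
It is then ample on $X_0$ as well, since curves specialize to non-zero effective divisors.

By Ogus~\cite[Section~3]{Ogus}, the nondegenerate quadratic plane $A(S_3)\otimes k_3$ contains
an isotropic line, the period of $X_3$, that is preserved by $\Aut(X_3)$.
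An isometry of such a plane that preserves an isotropic line has determinant $1$.
By~\eqref{eq:Q}, we get $\det(g|_Q)\equiv1\bmod3$.
Hence $\det(g|_Q)=1$, and $g$ has determinant $1$ on $A(S_0)$.
Lemma~\ref{lem:Torelli} now shows that $g|_{S_0}\in G$.

If $g|_{S_0}$ is the identity, then the signed permutation $g|_Q$ is trivial on $\frac14Q/Q$.
So $g|_Q$ is the identity, and so is $g$.
Thus $\tilde\rho|_{\Aut}$ is well defined and injective, and its image lies in $G$.

\subsection{Proof of Theorem~\ref{thm:mainR}}\label{subsec:lift}

We use the following result of Matsusaka--Mumford~\cite[Theorem~2 and Corollary~1]{MM}.
Consider a smooth projective family over a discrete valuation ring whose geometric special
fiber is not ruled, and two relatively ample line bundles on it.
Then an automorphism of the generic fiber that pulls one bundle back to the other extends to
an automorphism of the family.

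Let $g\in G$.
After a finite extension of $R$, the automorphism $g$ and a line bundle $\mathcal M$ of class
$2h_0$ are defined on the generic fiber.
Since $\XXX$ is regular, $\mathcal M$ and $g^*\mathcal M$ extend to line bundles on $\XXX$.
Both are ample on the special fiber, and hence relatively ample~\cite[(4.7.1)]{EGA}.
A $K3$ surface is not ruled, so $g$ extends to $\XXX$.

Specialization of divisors commutes with automorphisms of the family.
Therefore
\[
G\subset\operatorname{Im}(\res_0)\subset\operatorname{Im}(\tilde\rho|_{\Aut})\subset G,
\]
and the three sets are equal. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:generate}

It remains to find generators of $G$.
The ample cone of $X_3$ is the component containing $h_0$ of the complement of the root
hyperplanes in $\PPP_3$.
Its intersection with $\PPP_0$ is therefore the interior of the $\VVV(S_3)$-chamber $N_{30}$
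that contains $h_0$.
By Lemma~\ref{lem:roots}, the set $\VVV(S_3)$ is stable under all isometries of $S_0$ and is
contained in $\VVV$.
Hence $N_{30}$ is a union of $\VVV$-chambers, and for $g\in\Aut(X_0)$ we have
\[
g\in G\iff N_{30}^g=N_{30}\iff D_0^g\subset N_{30}.
\]

Let $v$ be the defining vector of a wall of $D_0$.
The $\VVV$-chamber adjacent to $D_0$ across this wall lies in $N_{30}$ exactly when no rational
multiple of $v$ belongs to $\VVV(S_3)$.
If $v^2$ is $-2$, $-5/4$ or $-1/2$, then $v$ itself belongs to $\VVV(S_3)$.
If $v^2$ is $-1$ or $-1/4$, then no multiple does, because $2$, $5/4$ and $1/2$ are not squares
in $\Q$.
Consequently $g_{112},g_{688}\in G$ and $g_{80},g_{296}\notin G$.

Let $G'\subset G$ be generated by $H$, $g_{112}$ and $g_{688}$.
By Proposition~\ref{prop:D0}\,(2), every $\VVV$-chamber in $N_{30}$ adjacent to $D_0$ is
$D_0^{g_{112}k}$ or $D_0^{g_{688}k}$ for some $k\in H$.
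Since $G'$ preserves $N_{30}$, the $G'$-orbit of $D_0$ contains, with each chamber, all its
neighbors in $N_{30}$.
As $N_{30}$ is convex, any two of its $\VVV$-chambers are joined inside it by a chain of
adjacent ones.
So this orbit contains every $\VVV$-chamber in $N_{30}$.
Given $g\in G$, we can thus choose $g'\in G'$ with $D_0^g=D_0^{g'}$.
Proposition~\ref{prop:D0}\,(3) gives $gg'^{-1}\in H=\Aut(X_0,h_0)$, and hence $G=G'$. \qed

\section{Other residue characteristics}\label{sec:other}

The prime $3$ matters only in the norm calculation of Lemma~\ref{lem:roots}, so the same proof
gives the following.

\begin{proposition}
Let $\XXX/R$ be as before, but with residue characteristic $p\ge5$ and geometric special fiber
$X_p$.
If $p\ne7$, then $\res_0$ is an isomorphism.
If $p=7$, then its image is generated by $\Aut(X_0,h_0)$, $g_{80}$, $g_{112}$ and $g_{296}$,
and does not contain $g_{688}$.
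\end{proposition}

\begin{proof}
Lemma~\ref{lem:ample} and the lifting argument of Section~\ref{subsec:lift} apply unchanged.
So $g\in\Aut(X_0)$ lies in the image of $\res_0$ exactly when $h_0^g$ is ample on $X_p$.
If $p\equiv1\bmod4$, then $S_p=S_0$.
If $p\equiv3\bmod4$, then $Q\cong\diag(-4p,-4p)$ as in~\eqref{eq:Q}, and the projection of a
root of $S_p$ has norm $-2+p(a^2+b^2)/4$.
For $p\ne7$, the set $\VVV(S_p)$ therefore consists of the roots of $S_0$, and every ample class
of $X_0$ is ample on $X_p$.

For $p=7$, the proof of Lemma~\ref{lem:roots} shows that $\VVV(S_7)$ consists of the roots of
$S_0$ and all vectors of $S_0^\vee$ of norm $-1/4$.
These vectors are primitive in $S_0^\vee$, because all norms lie in $\frac14\Z$ and,
by~\eqref{eq:table}, no class of order $2$ has $q=-1/2$.
So a defining vector is proportional to one of them exactly when its norm is $-2$ or $-1/4$.
We conclude as in Section~\ref{subsec:generate}.
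\end{proof}

\end{document}
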